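# The quantum potential of four-dimensional CDT with toroidal topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Causal Dynamical Triangulations (CDT) with toroidal slices find an effective action for the spatial volume $n$ which is local in time and contains a quantum potential $\mu n^\gamma$, with a fitted exponent $\gamma\approx-3/2$. We calculate this exponent. Working with the transfer matrix of the full model, we prove that a local action with the observed kinetic term and a decaying power-law potential must have $\gamma=-1$. The fitted action therefore cannot hold at large volume for any bare couplings. If the inverse covariance matrix is exactly tridiagonal, the kinetic term, the potential and the effective transfer matrix all follow in closed form. An explicit ensemble of four-dimensional toroidal triangulations realizes this solution. Locality itself is taken from the simulations and is not derived.

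## 1 Introduction

A lattice theory of quantum gravity makes contact with cosmology through the effective action of a few collective variables. In four dimensions this action is usually found by fitting an ansatz to Monte Carlo data. General relativity suggests the ansatz for the classical terms, but it gives no guidance for terms of quantum origin.

In CDT [1, 2] one sums over triangulations with a foliation into spatial slices of fixed topology. Each triangulation has the weight $e^{-S_R}$, where

$$S_R=-(\kappa_0+6\Delta)N_0+\kappa_4\,(N_{(4,1)}+N_{(3,2)})+\Delta\,N_{(4,1)} .\tag{1}$$

Here $N_0$ counts vertices, and $N_{(4,1)}$, $N_{(3,2)}$ count the two kinds of four-simplices. The spatial volume $n_t$ is twice the number of tetrahedra in slice $t$, so $N_{(4,1)}=\sum_t n_t$.

For slices of topology $T^3$, Ambjørn, Gizbert-Studnicki, Görlich, Grosvenor and Jurkiewicz [3] found that the inverse of the volume covariance matrix is tridiagonal within numerical noise. They extracted the action

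$$S=\sum_t\left[\frac{(n_{t+1}-n_t)^2}{\Gamma\,(n_{t+1}+n_t-c_0)}+\mu\,n_t^{\gamma}+\lambda\,n_t\right],\qquad \Gamma\approx26,\quad\gamma\approx-\tfrac32 .\tag{2}$$

Their estimates of $\gamma$ ranged from $-1.1$ to $-1.8$, depending on the method and the fit range. An earlier study [4] obtained $-1.16\pm0.02$. Both papers ask for an analytic calculation, and the later review [5] still quotes $-3/2$. The term has been matched to a non-local continuum action [6], and possible minisuperspace origins are examined in [7]. We know of no calculation of $\gamma$ in the lattice theory.

We show that $\gamma$ is not a free parameter of (2). The symmetry of the CDT transfer matrix relates ground states at different volumes. For a local action, this relation makes the curvature of the potential proportional to the cube of the kinetic coefficient, which gives $\gamma=-1$. Section 2 proves this at large volume, allowing for deviations from the tridiagonal form. Section 3 solves the resulting equation of motion. Section 4 solves the exactly tridiagonal case at all volumes, and Section 5 gives a four-dimensional example and a comparison with published data.

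The solution itself has predecessors. For $a=1$, the kernel (23) below is that of two-dimensional Lorentzian triangulations, where inverse-length (Calogero) potentials also occur [8]. The associated Markov chain is a known branching process, characterized in [9] under the assumptions of reversibility, infinite divisibility and the Markov property. We do not assume the last two properties for $n_t$. What is new is that locality forces this solution on the four-dimensional model.

## 2 The covariance matrix

The transfer matrix $\mathcal M$ acts on a Hilbert space with one orthonormal basis vector for each spatial triangulation. It is symmetric and has non-negative entries [1]. Its diagonal entries are positive, since any slice can be joined to a copy of itself. We keep the slices that can be reached from a given one, which makes $\mathcal M$ irreducible. The volume $n$ is an unbounded diagonal operator, with finitely many slices of each volume.

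We add a source term $J\sum_tn_t$ to (1). This amounts to $\Delta\to\Delta+J$, $\kappa_0\to\kappa_0-6J$, and gives

$$\mathcal M_J=e^{-Jn/2}\mathcal M\,e^{-Jn/2}.$$

We presuppose that the model exists, meaning that for $J$ above some $J_c$ the partition function $\operatorname{tr}\mathcal M_J^T$ is finite for some even period $T$. Then $\mathcal M_J$ is compact and analytic in $J$. By the Perron–Frobenius theorem its largest eigenvalue $\Lambda$ is simple, with a positive unit eigenvector $\psi$. The operator $\mathcal T=\mathcal M_J/\Lambda$ has norm less than one on $\psi^\perp$.

We take $T\to\infty$. The profile is then constant, $\bar n=\langle\psi|n|\psi\rangle=-d\ln\Lambda/dJ$. With $\eta=n-\bar n$, the covariance matrix is

$$C(t)=\langle\eta_0\eta_t\rangle=\langle\eta\psi|\mathcal T^{|t|}|\eta\psi\rangle .\tag{3}$$

By the effective action $S[\bar n_t]$ we mean the Legendre transform of the free energy with respect to sources $J_t$. Its Hessian is $P=C^{-1}$, and $\partial S/\partial\bar n_t=-J_t$. These are the relations used to extract the action from the covariance matrix and the average profile in [3, 4].

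We need a few exact identities. Differentiating $\mathcal T\psi=\psi$, with $d\mathcal T/dJ=-\frac12(\eta\mathcal T+\mathcal T\eta)$, gives

$$\frac{d\psi}{dJ}=-R\,\eta\psi,\qquad R=\frac{1+\mathcal T}{2(1-\mathcal T)}=\frac12+\sum_{t\ge1}\mathcal T^t,\qquad R^2=\frac14+\sum_{t\ge1}t\,\mathcal T^t ,\tag{4}$$

where $R$ acts on $\psi^\perp$. It follows that $d\bar n/dJ=-\chi$, with $\chi=\sum_{t\in\mathbb Z}C(t)>0$. The curvature of the effective potential is

$$u=U''(\bar n)=\sum_{t'}P_{tt'}=1/\chi .$$

Next take two sources $J_-<J_+$, and define the diagonal operator $Y=\frac12\int_{J_-}^{J_+}\eta\,dJ$. Then $\mathcal T_+=e^{-Y}\mathcal T_-e^{-Y}$, so

$$\mathcal T_-\,e^{-Y}\psi_+=e^{Y}\psi_+ .\tag{5}$$

Taking the scalar product with $\psi_-$ and using the symmetry of $\mathcal T_-$, we obtain

$$\langle\psi_-|\sinh Y|\psi_+\rangle=0 .\tag{6}$$

Taking norms in (5) instead, and using $n\ge0$, we obtain

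$$\big\langle e^{(J_+-J_-)n}\big\rangle_{J_+}\le\exp\Big(2\int_{J_-}^{J_+}\bar n\,dJ\Big).\tag{7}$$

Equation (5) also shows that $e^{sn}\psi$ is a smooth vector-valued function of $J$ whenever $2s<J-J_c$. This justifies the differentiations below.

### 2.1 The kinetic term

Without loss of generality, the Fourier transform of $P$ can be written as

$$\hat P(\omega)=u+\hat\omega^2\,\frac{z(\omega)}{\bar n},\qquad\hat\omega=2\sin\frac\omega2,\quad|\omega|\le\pi ,\tag{8}$$

where $z$ may also depend on $\bar n$. For the action (2), $z$ is independent of $\omega$ and tends to $1/\Gamma$. We assume less than this. Let $\bar n\to\infty$ as $J\downarrow J_c$, and suppose that in this limit:

**(A)** $u\sim\gamma(\gamma-1)\mu\,\bar n^{\gamma-2}$ for some $\mu>0$ and $\gamma<0$.

**(B)** $z(0)\to1/\Gamma$, and there are constants $c>0$ and $\nu$ such that, for all $\omega$,

$$z(\omega)\ge\frac1c,\qquad|z(\omega)-z(0)|\le c\,\big(|\omega|+\bar n^{-\nu}\big),\qquad\max\Big(0,\frac{1+\gamma}2\Big)<\nu\le\frac12 .$$

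Assumption (A) allows arbitrary subleading terms in $u$. Assumption (B) is our definition of locality. Its Lipschitz-type bound holds with $\nu=\frac12$ whenever the couplings $\bar nP_{tt'}$, $t\ne t'$, are bounded and decay exponentially in $|t-t'|$, uniformly in $\bar n$. It also allows weak couplings of unlimited range.

Define a mass $m$ and a new parameter $\theta$ along the family of ground states by

$$m^2=\frac{\bar n\,u}{z(0)},\qquad d\theta=\frac{dJ}{m}.$$

Then (4) becomes

$$\frac{d\psi}{d\theta}=-\eta\psi+\delta,\qquad\delta=(1-mR)\,\eta\psi,\qquad\frac{d\bar n}{d\theta}=-m\chi .\tag{9}$$

We now show that locality makes $\delta$ small. By (3) and (4),

$$\|\delta\|^2=\Big(1+\frac{m^2}4\Big)C(0)-m\chi+m^2\sum_{t\ge1}t\,C(t).\tag{10}$$

Put $\hat C=1/\hat P$. The identity $\int\frac{d\omega}{2\pi}\frac{1-\cos\omega t}{1-\cos\omega}=|t|$ gives

$$C(0)=\int\frac{d\omega}{2\pi}\,\hat C,\qquad m^2\sum_{t\ge1}t\,C(t)=m^2\int\frac{d\omega}{2\pi}\,\frac{\hat C(0)-\hat C(\omega)}{\hat\omega^2}=\int\frac{d\omega}{2\pi}\,\frac{z(\omega)}{z(0)}\,\hat C .$$

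The first and last integrands both differ from $\hat C_0=\chi/(1+\hat\omega^2/m^2)$ by at most a constant times $|z(\omega)-z(0)|\,\hat C_0$. Moreover,

$$\int\frac{d\omega}{2\pi}\,\hat C_0=\frac{m\chi}{\sqrt{4+m^2}},\qquad\int d\omega\,|\omega|\,\hat C_0=O\big(m^2\chi\,|\ln m|\big).$$

Since $m$ is of order $\bar n^{(\gamma-1)/2}$ and $\gamma<0$, we have $m|\ln m|=O(\bar n^{-\nu})$. Both $C(0)$ and $m^2\sum_{t\ge1}tC(t)$ therefore equal $\frac12m\chi\,(1+O(\bar n^{-\nu}))$. The leading terms in (10) cancel, leaving

$$\|\eta\psi\|^2\sim\tfrac12m\chi,\qquad\|\delta\|^2=O\big(\bar n^{-\nu}\,m\chi\big).\tag{11}$$

### 2.2 The potential term

We compare the ground states at $\bar n=2V$ and $\bar n=V$ as $V\to\infty$. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants. All estimates are uniform for $V\le\bar n\le4V$. Put

$$\epsilon=V^{-\nu/2},\qquad D=V^{(3-\gamma)/4}.$$

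Then $m\chi\asymp D^2$, $\|\eta\psi\|=O(D)$, $\|\delta\|=O(\epsilon D)$ and $m=O(\epsilon)$.

Choose $\alpha$ with $\max(0,\frac{1+\gamma}4)<\alpha<\frac\nu2$, which (B) permits. Divide the $\theta$-interval on which $\bar n$ falls from $2V$ to $V$ into $L=\lceil V^\alpha\rceil$ equal steps of length $h$, with endpoints $\theta_0<\dots<\theta_L$. By (9), $h\asymp V/(LD^2)$. The choice of $\alpha$ gives

$$hD\to0,\qquad L\epsilon\to0 .\tag{12}$$

Fix an interior point $\theta_j$. For $0\le s\le h$, let the subscripts $\pm$ refer to $\theta_j\pm s$. Then $\bar n_--\bar n_+=O(hD^2)=o(D)$. Hence $\|(n-\tilde n)\psi_\pm\|=O(D)$ for any number $\tilde n$ between $\bar n_+$ and $\bar n_-$.

*Overlaps.* For a function $F(n)$ that does not depend on $s$, equation (9) gives

$$\frac{d}{ds}\langle\psi_-|F|\psi_+\rangle=(\bar n_+-\bar n_-)\langle\psi_-|F|\psi_+\rangle+\langle\psi_-|F|\delta_+\rangle-\langle\delta_-|F|\psi_+\rangle .\tag{13}$$

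The operator $n$ has cancelled between the two derivatives. The coefficient of the first term integrates to $O(h^2D^2)=o(1)$. Integrating (13) from $s=0$, first for $F=1$ and then for $F=n-\bar n_j$, we find

$$\langle\psi_-|\psi_+\rangle=1+o(1),\qquad\langle\psi_-|\,n-\bar n_j\,|\psi_+\rangle=O(\epsilon hD^2).\tag{14}$$

*The size of $\sinh Y$.* Let $\sigma_0=\int_{2V}^{4V}u\,d\bar n\asymp V^{\gamma-1}$. Apply (7) to the sources $J-\sigma_0$ and $J$. For every ground state with $V\le\bar n\le2V$, this gives

$$\langle e^{\sigma_0n}\rangle\le e^{8\sigma_0V}=O(1).$$

Now $2Y=\sigma(n-\tilde n)$, where $\tilde n$ lies between $\bar n_+$ and $\bar n_-$, $\sigma=J_+-J_-=O(mh)$, and $mh\asymp\sigma_0/L$. For $n\le L/\sigma_0$ the quantity $Y$ is bounded, so $|\sinh Y|=O(|Y|)$. For $n>L/\sigma_0$ we have

$$\sinh^2Y=O(e^{\sigma_0n/2})=O(e^{-L/2}e^{\sigma_0n}),$$

so this region contributes less than any power of $V$. Therefore

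$$\|\sinh Y\,\psi_\pm\|=O(mhD).\tag{15}$$

*The conservation law.* Differentiate (6) with respect to $s$. The first term of (13) vanishes by (6) itself, and $2\,dY/ds=m_+\eta_++m_-\eta_-$. Thus

$$\tfrac12\langle\psi_-|(m_+\eta_++m_-\eta_-)\cosh Y|\psi_+\rangle=\langle\delta_-|\sinh Y|\psi_+\rangle-\langle\psi_-|\sinh Y|\delta_+\rangle .$$

By (15), the right-hand side is $O(\epsilon mhD^2)$. Since $\cosh Y-1\le|\sinh Y|$, replacing $\cosh Y$ by $1$ costs $O(mD\cdot mhD)$, which obeys the same bound. Now write $\eta_\pm=(n-\bar n_j)+(\bar n_j-\bar n_\pm)$, use (14), and set $s=h$:

$$m_{j+1}(\bar n_j-\bar n_{j+1})-m_{j-1}(\bar n_{j-1}-\bar n_j)=O(\epsilon mhD^2).\tag{16}$$

Without the error term, this is a differentiated form of the midpoint Cauchy mean value equation studied in [10].

Each of the two terms on the left of (16) is $\asymp mhD^2$. Multiplying by $m_j$ therefore shows that

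$$I_j=m_j\,m_{j+1}\,(\bar n_j-\bar n_{j+1})\qquad\text{satisfies}\qquad I_j/I_{j-1}=1+O(\epsilon).$$

By (12), $I_0/I_{L-1}\to1$.

Within one step $\bar n$ changes by a factor $1+O(1/L)$, and both $m$ and $\chi$ are asymptotic to powers of $\bar n$. Hence $I_j\sim h\,m^3\chi$. The quantity

$$(m^3\chi)^2=u\,\Big(\frac{\bar n}{z(0)}\Big)^3\sim\gamma(\gamma-1)\,\mu\,\Gamma^3\,\bar n^{1+\gamma}\tag{17}$$

thus has asymptotically the same value at $\bar n=2V$ as at $\bar n=V$. This requires $2^{1+\gamma}=1$, so $\gamma=-1$.

### 2.3 The effective action

The same estimates determine the distribution of the volume. Put $a=\sqrt{8\mu/\Gamma}$. For $\gamma=-1$, equations (9) and (11) give $d\bar n/d\theta\sim-2\bar n^2/a$ and $\|\delta\|=o(\bar n)$.

Choose the origin of $\theta$ at $\bar n=V$, and evolve to $\theta=s/(2V)$ with $s>0$ fixed. Then $2\int_0^\theta\bar n\,d\theta'\to a\ln(1+s/a)$. The integrated form of (9) is

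$$\psi(\theta)=e^{-\int_0^\theta\eta}\,\psi(0)+\int_0^\theta e^{-\int_{\theta'}^\theta\eta}\,\delta(\theta')\,d\theta' .$$

The exponentials are bounded by $\exp\int_0^\theta\bar n=O(1)$, so the last term tends to zero in norm. The first term must then have norm tending to one, which means

$$\langle e^{-sn/V}\rangle\to(1+s/a)^{-a}.$$

This is the Laplace transform of a gamma distribution. We have proved the following.

**Result 1.** *In the full model, at any bare couplings, assumptions (A) and (B) imply $\gamma=-1$. Moreover, $n_t/\bar n$ converges in distribution to a gamma variable of mean one and shape parameter $a$. Up to a constant, the potential is*

$$U(\bar n)=\lambda\,\bar n+\frac{\Gamma a^2}{8\,\bar n}+o(1/\bar n),\qquad\frac1a=\lim_{\bar n\to\infty}\frac{C(0)}{\bar n^2}.\tag{18}$$

The Hessian of (2) satisfies (A) and (B) for every $\gamma<0$. So there are no bare couplings at which (2) with $\gamma=-3/2$ is the effective action at large volume. This last statement needs no locality assumption.

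## 3 The classical trajectory

In continuous time, the action with $\gamma=-1$ is

$$S=\int dt\left[\frac{\dot v^2}{2\Gamma v}+U(v)\right],\qquad U=\frac\mu v+\lambda v .$$

With the conserved energy $H=\dot v^2/(2\Gamma v)-U$, the equation of motion reads

$$\ddot v=\Gamma\,(H+U+vU')=\Gamma\,(H+2\lambda v).$$

The quantum term cancels, and the equation is linear. For $\lambda>0$ its solutions are

$$v(t)=A+B_+e^{\Omega t}+B_-e^{-\Omega t},\qquad\Omega^2=2\Gamma\lambda,\qquad A^2-4B_+B_-=\frac\mu\lambda ,\tag{19}$$

where $A=-H/(2\lambda)$. The profile between two pinned slices is thus elementary at every energy. The solution given in [3] was restricted to $H=0$.

## 4 The effective transfer matrix

We now take the tridiagonal form literally, and drop (A) and (B). Suppose that, on an open interval of $J$, the matrix $P$ is tridiagonal but not diagonal. Suppose also that $C(0)$ is not an affine function of $\bar n$ there. This excludes a Poisson case far from the data, since (2) gives $C(0)\propto\bar n^{(3-\gamma)/2}$. We choose the origin of $J$ inside the interval.

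### 4.1 The matrix elements

A tridiagonal $P$ has the inverse $C(t)=C(0)\,r^{|t|}$, with $0<|r|<1$. Then $C(0)C(2)=C(1)^2$. By (3), this is the case of equality in the Cauchy–Schwarz inequality, so $\mathcal T\eta\psi=r\,\eta\psi$. Equation (4) now integrates to

$$\psi_J\propto e^{-\vartheta n}\psi_0,\qquad\vartheta=\int_0^J\frac{1+r}{2(1-r)}\,dJ' .$$

Put $p=\vartheta+J/2$ and $q=\vartheta-J/2$. Since $dp/dJ=1/(1-r)>0$, we may use $p$ as the parameter, and $dq/dp=r$. The eigenvalue equation becomes

$$\mathcal T_0\,e^{-pn}\psi_0=e^{b(p)}\,e^{-q(p)n}\psi_0,\qquad e^{b}=\Lambda_J/\Lambda_0 .\tag{20}$$

Let $K(s)=\ln\langle e^{-sn}\rangle_0$. For small $p$ and $\tilde p$, equation (20) gives

$$\ln\big\langle e^{-\tilde pn_t-pn_{t+1}}\big\rangle_0=b(p)+K\big(q(p)+\tilde p\big).\tag{21}$$

The left-hand side is symmetric in $p$ and $\tilde p$. Applying $\partial_p\partial_{\tilde p}$ shows that $r(p)\,K''(q(p)+\tilde p)$ is symmetric. Applying it again, to the logarithm of the modulus, shows that $r(p)\,(\ln K'')''(q(p)+\tilde p)$ is symmetric. The ratio $\Phi=(\ln K'')''/K''$ therefore obeys

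$$\Phi\big(q(p)+\tilde p\big)=\Phi\big(q(\tilde p)+p\big).$$

Differentiating in $\tilde p$ at $\tilde p=p$ gives $(1-r)\,\Phi'(2\vartheta)=0$. So $\Phi$ is constant near zero, and two integrations give

$$K''=\tfrac12\Phi\,K'^2+c_1K'+c_2 .\tag{22}$$

Since $-K'(2\vartheta)=\bar n$ and $K''(2\vartheta)=C(0)$, the variance is a quadratic function of the mean.

By Morris's theorem [11], a natural exponential family with this property is, up to an affine map, normal, Poisson, gamma, binomial, negative binomial or generalized hyperbolic secant. Our variable is discrete, bounded below and unbounded above, and the Poisson case has been excluded. Hence $n=n_0+d\,k$, with a spacing $d>0$, where $k=0,1,2,\dots$ is negative binomial. Its probabilities are proportional to $w_k\,e^{-2\phi k}$, where

$$w_k=\frac{a(a+1)\cdots(a+k-1)}{k!},\qquad a,\phi>0 .$$

Let $|k\rangle$ be the normalized projection of $\psi_0$ onto the volume $n_0+dk$. The vectors $e^{-pn}\psi_0$ have the same closed span as the $|k\rangle$, because a power series that vanishes on an interval is zero. By (20), this span is invariant under $\mathcal M_0$. It is also invariant under $n$.

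All volume probabilities in the ground state can therefore be computed from the matrix $M_{kl}=\langle k|\mathcal M_0|l\rangle$. The description by an effective transfer matrix, introduced as an approximation in [12], is exact here.

To find $M$, consider $G(x,y)=\langle x^{k_t}y^{k_{t+1}}\rangle_0$. By (21) and the negative binomial law, $G^{-1/a}$ is affine in $x$. By symmetry it is also affine in $y$. After rescaling $x$ and $y$, it is thus proportional to

$$(1-\beta_1x)(1-\beta_1y)-\rho\,xy .$$

Positivity of $M_{10}$ gives $\beta_1\ge0$. If $\beta_1$ vanished, $M$ would be diagonal, contrary to irreducibility. The sign of $\rho$ is that of $\partial_x\partial_y\ln G$, which is that of $r$. Finally $r>0$, because the conditional mean of $n_{t+1}$, which is $\bar n+r(n_t-\bar n)$, must stay positive for large $n_t$.

We may therefore write $\beta_1=\beta\zeta$ and $\rho=(1-\beta)^2\zeta^2$, with $0<\beta<1$ and $\zeta>0$. This gives

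$$\sum_{k,l}\sqrt{w_kw_l}\;M_{kl}\,x^ky^l=\frac{\mathcal N}{Q(x,y)^{a}},\qquad Q=(1-\beta\zeta x)(1-\beta\zeta y)-(1-\beta)^2\zeta^2xy ,\tag{23}$$

where $\mathcal N$ is a normalization. A source $J$ multiplies $\zeta$ by $e^{-Jd/2}$. We define

$$\zeta=e^{-\lambda d/2},\qquad\Gamma=\frac{2d\beta}{1-\beta},\qquad\mu=\frac{\Gamma a^2}8,\qquad c_0=2n_0-ad .\tag{24}$$

These constants will turn out to play the same roles as in (2).

### 4.2 The kinetic and potential terms

Let $e(y)$ be the vector with components $\sqrt{w_k}\,y^k$. Equation (23) says that

$$M\,e(y)=\mathcal N\,(1-\beta\zeta y)^{-a}\,e\big(f(y)\big),\qquad f(y)=\beta\zeta+\frac{(1-\beta)^2\zeta^2y}{1-\beta\zeta y}.\tag{25}$$

The ground state is proportional to $e(e^{-\phi})$, so $e^{-\phi}$ is a fixed point of $f$. Differentiating (25) at this point gives $r=f'(e^{-\phi})$. These two conditions read

$$(1-\beta\zeta e^{\phi})(1-\beta\zeta e^{-\phi})=(1-\beta)^2\zeta^2,\qquad r^{\pm1/2}=\frac{1-\beta\zeta e^{\pm\phi}}{(1-\beta)\zeta}.$$

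They imply $r^{-1/2}-r^{1/2}=(\Gamma/d)\sinh\phi$. The mean and variance of the negative binomial law give

$$v\equiv\bar n-\frac{c_0}2=\frac{ad}2\coth\phi,\qquad C(0)=\frac{ad^2}{4\sinh^2\phi}=\frac{v^2-a^2d^2/4}{a}.$$

The inverse of $C(0)r^{|t|}$ has

$$P_{t\,t+1}=-\frac{r}{(1-r^2)\,C(0)},\qquad u=\frac{1-r}{(1+r)\,C(0)}.$$

Eliminating $r$ and $\phi$, we obtain

$$-P_{t\,t+1}=\frac1{\Gamma W},\qquad U''(\bar n)=\frac{2\mu}{(v^2-a^2d^2/4)\,W},\qquad W=\sqrt{v^2+\frac{a^2(\Gamma^2-4d^2)}{16}} .\tag{26}$$

### 4.3 The effective action

The action can also be found for non-constant profiles. Let $I_2(k,l)$ and $I_1(k)$ be the Legendre transforms

$$I_2=\sup_{x,y}\big[k\ln x+l\ln y+a\ln Q(x,y)\big],\qquad I_1=\sup_x\big[k\ln x+a\ln(1-x)\big],$$

taken over the positive arguments for which the generating functions converge.

Switch on sources $J_t$ on finitely many slices. By (25), summing over the past of slice $t$ produces a vector proportional to some $e(\xi_t)$. Summing over its future produces some $e(\xi'_t)$. Put $x_t=\xi_te^{-J_td}$ and $y_t=\xi'_te^{-J_td}$. The two-slice and one-slice distributions are then proportional to

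$$\sqrt{w_kw_l}\,M_{kl}\,x_t^k\,y_{t+1}^l\qquad\text{and}\qquad w_k\,(x_ty_te^{J_td})^k .$$

In terms of the averages $\bar k_t$, this means

$$\ln x_t=\partial_1I_2(\bar k_t,\bar k_{t+1}),\qquad\ln y_t=\partial_2I_2(\bar k_{t-1},\bar k_t),\qquad\ln(x_ty_t)+J_td=I_1'(\bar k_t).$$

Since $\partial S/\partial\bar k_t=-J_td$, we conclude that, up to a constant,

$$S=\sum_t\big[I_2(\bar k_t,\bar k_{t+1})-I_1(\bar k_t)\big].\tag{27}$$

The symmetrized summand of (27) equals $U$ on the diagonal, where its mixed derivative with respect to the volumes is $P_{t\,t+1}$. Its expansion thus follows from (26). The linear term is $\lambda\bar n$, because the fixed-point condition shows that $\bar n\to\infty$ corresponds to $\lambda+J\to0$.

**Result 2.** *Suppose that, on an open interval of $J$, the matrix $P$ is tridiagonal but not diagonal, and $C(0)$ is not affine in $\bar n$. Then the effective transfer matrix is exactly (23), and the effective action is exactly (27), with Hessian (26) on constant profiles. For large and slowly varying volumes,*

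$$S\simeq\sum_t\left[\frac{(\bar n_{t+1}-\bar n_t)^2}{\Gamma\,(\bar n_{t+1}+\bar n_t-c_0)}+\frac{\Gamma a^2}{8\,(\bar n_t-c_0/2)}+\lambda\,\bar n_t\right].\tag{28}$$

*The corrections are quartic in $\bar n_{t+1}-\bar n_t$, or of relative order $v^{-2}$ in the first two terms.*

Here the kinetic term is derived as well, and the same shift $c_0$ appears in both terms.

## 5 Checks of the effective action

### 5.1 A solvable ensemble of toroidal triangulations

The assumptions of both results can be met by four-dimensional causal triangulations with the weights (1). To show this, we insert two-dimensional causal strips into a fixed spacetime, somewhat as in the product triangulations of [13].

Take a periodic cubic lattice of side at least three. Divide each cube into six tetrahedra around its $(1,1,1)$ diagonal. Select $a$ cubes with no common vertices. Order the vertices so that the endpoints $A<B$ of each selected diagonal are consecutive. In every time step, fill the prism over a tetrahedron $v_0<v_1<v_2<v_3$ with the four simplices

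$$\{v_0,\dots,v_i,v_i',\dots,v_3'\},\qquad i=0,\dots,3,$$

where primes denote the next slice.

Suppose the tetrahedron contains $AB$. Two of its four simplices then form the join of the square $ABB'A'$ with an edge. Each of the other two meets this square only in $AB$ or only in $A'B'$.

Now insert $k$ vertices in $AB$ and $l$ vertices in $A'B'$. Replace the square by a causal strip, and subdivide the adjacent simplices by taking joins. This changes neither the topology nor the foliation, and it leaves the faces of the cube intact at all times. We require the first triangle of the strip to have its base on $A'B'$, and the last to have its base on $AB$. There are $\binom{k+l}{k}$ such strips.

We sum over these triangulations, with the original vertices labelled. Each inserted vertex adds $1$ to $N_0$ and $12$ to each of $N_{(4,1)}$ and $N_{(3,2)}$. Up to a constant, the transfer matrix is

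$$\prod_{i=1}^a\binom{k_i+l_i}{k_i}\,g^{k_i+l_i},\qquad g^2=e^{\kappa_0-6\Delta-24\kappa_4}.\tag{29}$$

It is symmetric, has positive entries, and is square summable for $g<\frac12$.

Put $k=\sum_ik_i$ and $l=\sum_il_i$. The matrix (29) maps the function $y^l$ to $g^k(1-gy)^{-k-a}$, and there are $w_k$ slices with total $k$. On functions of the total volume it therefore reduces to (23), with $Q=1-gx-gy$.

The ensemble has $\beta=\frac12$ and $d=12$, so $\Gamma=24$ and $\mu=3a^2$. By (25), $\eta\psi$ is an eigenvector, so $P$ is exactly tridiagonal. By (26), assumptions (A) and (B) hold.

In this example $a$ counts the regions among which the volume is shared, and the quantum potential comes from summing over the ways of sharing it. We do not claim that these geometries dominate the full model.

### 5.2 Comparison with the measurements

The value $\gamma\approx-3/2$ was also obtained in [3] from the square root of the volume distribution at period $T=2$. This is a different quantity from the one we have calculated.

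Let $\Pi_n$ project onto volume $n$. The weight of a periodic profile is

$$Z_T(n_1,\dots,n_T)=\operatorname{tr}\prod_t\Pi_{n_t}\mathcal M\,\Pi_{n_{t+1}} .$$

Thus $\sqrt{Z_2(n,n')}$ is the Hilbert–Schmidt norm of the block $\Pi_n\mathcal M\Pi_{n'}$, and it receives contributions from excited states at fixed volume. For (29), it agrees with $M_{kl}$ at $k=l=0$. At $k=l=1$ it equals $g^2\sqrt{a(a+3)}$, whereas $M_{11}=g^2(a+1)$. So even when an exact effective transfer matrix exists, the $T=2$ method need not return it. A dependence on $T$ was indeed noticed in [3].

The study [4] measured $u$ on constant profiles, so it can be compared with (26). We take $\Gamma=26.3$ and $u=1.30\times10^{-6}$ at $\bar n=2000$ from [4], as quoted in [6]. With $d=2$ and the value $c_0=159$ from [3], equation (26) gives $a\approx38$.

Over the range $400\le\bar n\le4000$ fitted in [4], the predicted $u$ then falls by a factor of about $1480$. This corresponds to an apparent exponent of $-1.17$, against the measured $-1.16\pm0.02$.

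The agreement is only indicative, because $c_0$ is poorly known. The value $159$ comes from the $T=2$ method. The covariance fit in [3] gives $c_0=5$, which leads to $-0.94$. Neither choice reproduces the slope $-1.5$ reported in [3] for $1000\le\bar n\le7000$. Result 1 does not exclude such a slope in a finite window, but it shows that a local action cannot keep it at larger volumes.

## 6 Discussion

The exponent of the quantum potential in toroidal CDT has so far been a fit parameter. We have shown that it is fixed by two better measured features of the effective action, its locality in time and its kinetic term. The result is $\gamma=-1$, and the derivation integrates out all other degrees of freedom exactly.

Locality remains an input. Read in the other direction, Result 1 says what any other negative exponent would require. For $\gamma<-1$, the non-local part of $z(\omega)$ could not be suppressed by any power of the volume. For $-1<\gamma<0$, it could not be suppressed by a power higher than $\bar n^{-(1+\gamma)/2}$. Exact tridiagonality down to the smallest tori, as assumed in Result 2, is an idealization that we do not expect of the full model. Result 1 does not depend on it.

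We have not computed $\Gamma$ or $a$ from the bare couplings of the full model. The derivation in Section 4 makes no reference to the spatial topology. This supports the conjecture of [3] that the form of the kinetic term is universal, but it does not prove that $\Gamma$ has the same value for different topologies.

The result can be tested without fitting a small potential. In long simulations with no volume fixing, the ratio $\sqrt{C(0)}/\bar n$ should approach the constant $a^{-1/2}$. The histogram of $n_t/\bar n$ should approach a gamma distribution with the same $a$.

## References

[1] J. Ambjørn, J. Jurkiewicz and R. Loll, *Dynamically triangulating Lorentzian quantum gravity*, Nucl. Phys. B610 (2001) 347, hep-th/0105267.

[2] J. Ambjørn and R. Loll, *Causal Dynamical Triangulations: new lattice theory of quantum gravity*, arXiv:2604.05641.

[3] J. Ambjørn, J. Gizbert-Studnicki, A. Görlich, K. Grosvenor and J. Jurkiewicz, *Four-dimensional CDT with toroidal topology*, Nucl. Phys. B922 (2017) 226, arXiv:1705.07653.

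[4] J. Ambjørn, Z. Drogosz, J. Gizbert-Studnicki, A. Görlich, J. Jurkiewicz and D. Németh, *Impact of topology in causal dynamical triangulations quantum gravity*, Phys. Rev. D94 (2016) 044010, arXiv:1604.08786.

[5] J. Gizbert-Studnicki, *Semiclassical and continuum limits of four-dimensional CDT*, arXiv:2301.06068.

[6] B. Knorr and F. Saueressig, *Towards reconstructing the quantum effective action of gravity*, arXiv:1804.03846.

[7] B. Baytaş, M. Bojowald, S. Crowe and J. Mielczarek, *Minisuperspace results for causal dynamical triangulations*, arXiv:1905.11843.

[8] P. Di Francesco, E. Guitter and C. Kristjansen, *Integrable 2D Lorentzian gravity and random walks*, hep-th/9907084; *Generalized Lorentzian triangulations and the Calogero Hamiltonian*, hep-th/0010259.

[9] R. L. Wolpert and L. D. Brown, *Markov infinitely-divisible stationary time-reversible integer-valued processes*, arXiv:2105.14591.

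[10] Z. M. Balogh, O. O. Ibrogimov and B. S. Mityagin, *Functional equations and the Cauchy mean value theorem*, arXiv:1508.00329.

[11] C. N. Morris, *Natural exponential families with quadratic variance functions*, Ann. Statist. 10 (1982) 65.

[12] J. Ambjørn, J. Gizbert-Studnicki, A. Görlich and J. Jurkiewicz, *The transfer matrix in four-dimensional CDT*, arXiv:1205.3791.

[13] B. Dittrich and R. Loll, *Counting a black hole in Lorentzian product triangulations*, gr-qc/0506035.
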